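\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathcal A}
\newcommand{\mR}{\mathcal R}
\newcommand{\mX}{\mathcal X}
\newcommand{\mM}{\mathcal M}
\newcommand{\mH}{\mathcal H}
\newcommand{\go}{\gamma^{\circ}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
We study finitely many Dirac particles in an external potential with any number of bound states, coupled to a classical boson field of positive mass. The class includes the three dimensional Maxwell--Dirac system with a photon mass (Dirac--Proca) and a two dimensional Dirac--Klein--Gordon system. Under nondegeneracy assumptions on the spectrum, every solution that is small in an unweighted Sobolev space is global and resolves into a stationary state and free waves. A small stationary state is stable if and only if its occupation numbers are nonincreasing in the energy. In the weak coupling limit almost all data relax to such a state, and the emitted field concentrates at the Bohr frequencies. For the Dirac--Proca system with a compactly supported potential and a small photon mass, the Fermi golden rule is proved rather than assumed.
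\end{abstract}

\title[Radiative relaxation for Dirac systems]{Radiative relaxation for massive Dirac systems in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of the system
\begin{equation}\label{sys}
i\partial_t\Psi=H\Psi+(\Phi\cdot M)\Psi,\qquad
\partial_t^2\Phi+L\Phi=-\varsigma\,\tr(\Psi^*M\Psi)
\end{equation}
on $\R^d$, $d\in\{2,3\}$, where
$$
H=D_m+V,\qquad D_m=-i\alpha\cdot\nabla+m\beta,\qquad L=-\Delta+\mu^2+V_b .
$$
The Dirac matrices are in the standard representation, of size $2$ if $d=2$ and of size $4$ if $d=3$. The $N$ columns of $\Psi$ are spinors. The matrix $\int\Psi^*\Psi\,dx$ is conserved, so orthogonal columns remain orthogonal. The field $\Phi=(\Phi^a)$ has finitely many real components, $M=(M_a)$ is a family of constant Hermitian matrices, and $\varsigma$ is a diagonal matrix with entries $\pm1$.

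Throughout, $0<\mu<2m$, the matrix $V$ is Hermitian, $V_b\ge0$ is a scalar, and both potentials are Schwartz functions. Neither has to be small. There are two principal examples.
\begin{itemize}
\item The \emph{Dirac--Proca system}: $d=3$, $V_b=0$, $M=(I,-\alpha)$ and $\varsigma=\diag(-1,1,1,1)$. This is the Maxwell--Dirac system with photon mass $\mu$. The Lorenz condition is a constraint on the data which the flow preserves.
\item The \emph{Dirac--Klein--Gordon system}: $\Phi$ is a scalar, $M=\beta$ and $\varsigma=1$.
\end{itemize}
When $d=3$ we allow any $M$, $\varsigma$ and $V_b$. When $d=2$ we treat only the second example, and we require $V_b\not\equiv0$.

Dispersive estimates for $H$ are sought largely in order to understand the bound states of nonlinear problems such as \eqref{sys}. Under the linear flow a superposition of bound states oscillates forever. Once the field is coupled in, one expects the oscillation to radiate and the solution to settle into a stationary state, as in Bohr's postulates. For the Maxwell--Dirac and Maxwell--Schr\"odinger systems this is a conjecture of A.~I.~Komech, see \cite{KK1,CKK}. Our aim is to prove it for small solutions of \eqref{sys}, and to determine which stationary state is reached.

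The essential spectrum of $H$ is $(-\infty,-m]\cup[m,\infty)$. There are no eigenvalues in its interior, and there are finitely many in $(-m,m)$, see \cite{BC,GM,EG,EGT3}. We denote the latter by $E_1\le\dots\le E_K$, with orthonormal eigenfunctions $\psi_j$. Inner products are antilinear in the first slot. Set
$$
\omega_{jk}=E_j-E_k,\qquad \rho_{jk}=\psi_j^*M\psi_k,\qquad \mR(\omega)=\big(L-(\omega+i0)^2\big)^{-1},
$$
and, for $j\ne k$,
$$
c_{jk}=\la\rho_{kj},\varsigma\,\mR(\omega_{jk})\rho_{kj}\ra=\overline{c_{kj}},\qquad
\Gamma_{jk}=2\sgn(j-k)\Im c_{jk}=\Gamma_{kj}.
$$
Our assumptions are the following.
\begin{enumerate}
\item[(A1)] The thresholds are regular. That is, $H\psi=\pm m\psi$ has no nonzero solution which is bounded ($d=2$), or which has $\la x\ra^{-\sigma}\psi\in L^2$ for all $\sigma>\frac12$ ($d=3$).
\item[(A2)] The Bohr frequencies $\omega_{jk}$, $j>k$, are pairwise distinct and larger than $\mu$. In particular the eigenvalues are simple.
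\item[(A3)] The Fermi golden rule holds: $\Gamma_{jk}>0$ for $j\ne k$.
\end{enumerate}

For small $n\in\R^K$, the linear eigenpairs continue to solutions of
\begin{equation}\label{stat}
(H+\Phi_n\cdot M)\psi_j(n)=E_j(n)\psi_j(n),\qquad
L\Phi_n=-\varsigma\sum_jn_j\,\psi_j(n)^*M\psi_j(n),
\end{equation}
with $\|\psi_j(n)\|_2=1$. We write $\Xi=(\Psi,\Phi,\partial_t\Phi)$ and work in $\mH=H^s\times H^{s+\frac12}\times H^{s-\frac12}$. The \emph{stationary state with occupation numbers} $n$ is the set
$$
\mM_n=\Big\{\Big(\sum_j\psi_j(n)z_j,\ \Phi_n,\ 0\Big):\ z_j\in\C^{1\times N},\ z_jz_k^*=n_j\delta_{jk}\Big\}.
$$
It is nonempty when all $n_j\geq0$ and at most $N$ of them are nonzero, and it is then one orbit of the symmetry group $U(N)$. The flow acts on it by $z_j\mapsto e^{-itE_j(n)}z_j$. If $N=1$, it is the orbit of a single standing wave.

The main result describes all small solutions.

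\begin{theorem}\label{th:main}
Assume (A1)--(A3), and let $s\ge s_0$, where $s_0$ is an absolute constant. There is $\eps_0>0$ such that any solution of \eqref{sys} with $\|\Xi(0)\|_{\mH}\le\eps_0$ exists for all $t\ge0$ and satisfies $\|\Xi(t)\|_\mH\les\|\Xi(0)\|_\mH$. Moreover there are $n^+\in\R^K$ and a solution $\Xi_+\in C(\R;\mH)$ of the free equations
$$
i\partial_t\Psi_+=D_m\Psi_+,\qquad(\partial_t^2-\Delta+\mu^2)\Phi_+=0
$$
such that
$$
\lim_{t\to\infty}\operatorname{dist}_{\mH}\big(\Xi(t)-\Xi_+(t),\,\mM_{n^+}\big)=0 .
$$
\end{theorem}

No weights or symmetry are imposed on the data. Call $\mM_n$ \emph{stable} if, given any neighborhood of it in $\mH$, solutions that start close enough to $\mM_n$ remain in that neighborhood for $t\ge0$. The energy of \eqref{sys} is unbounded in both directions, so it does not single out a ground state. The dynamics does, and the rule is the Aufbau principle.

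\begin{theorem}\label{th:stab}
Under the assumptions of Theorem~\ref{th:main}, a nonempty $\mM_n$ with $|n|$ small is stable if and only if $n_1\ge n_2\ge\dots\ge n_K$.
\end{theorem}

By Theorem~\ref{th:main} the stable states are asymptotically stable: nearby solutions converge, modulo free waves, to nearby stationary states. For the Dirac--Proca system, the instability of the other states occurs among data obeying the Lorenz constraint.

The last theorem follows the transitions themselves. For a Hermitian $K\times K$ matrix $g$, define the Hermitian matrix $\mathfrak h(g)$ by
$$
\mathfrak h(g)_{jk}=-c_{jk}\,g_{jk}\quad(j\ne k),\qquad
\mathfrak h(g)_{jj}=-\sum_k\la\rho_{jj},\varsigma L^{-1}\rho_{kk}\ra\, g_{kk}.
$$
Let $g^\downarrow\in\R^K$ list the eigenvalues of $g$ in nonincreasing order. Note that $\la\psi_j,\Psi\ra$ is a row vector.

\begin{theorem}\label{th:select}
Under the assumptions of Theorem~\ref{th:main}, fix $\Xi^0\in\mH$ with first component $\Psi^0$. Consider solutions with $\Xi(0)=\eps\,\Xi^0+O(\eps^2)$ in $\mH$, and put $g^0_{jk}=\la\psi_j,\Psi^0\ra\la\psi_k,\Psi^0\ra^*$. The following hold as $\eps\to0$.
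\begin{enumerate}[(i)]
\item At $t=\tau/\eps^2$, the matrix $\eps^{-2}e^{it\omega_{jk}}\la\psi_j,\Psi\ra\la\psi_k,\Psi\ra^*$ converges, locally uniformly in $\tau\ge0$, to the solution of
\begin{equation}\label{ode}
i\,\partial_\tau g=[\mathfrak h(g),g],\qquad g(0)=g^0 .
\end{equation}
\item Each unitary conjugacy class has a relatively open subset of full invariant measure such that $\eps^{-2}n^+\to(g^0)^\downarrow$ whenever $g^0$ belongs to it. If $N=1$ and $\la\psi_1,\Psi^0\ra\neq0$, then for small $\eps$ the final state is a standing wave on the lowest level.
\item Let $\Phi_{\rm lin}$ solve $(\partial_t^2+L)\Phi_{\rm lin}=0$ with the data of $\Phi$. For $0<\kappa\le1$, let $\chi_\kappa$ be the indicator of the set of points at distance at least $\kappa$ from all Bohr frequencies. Then
$$
\sup_{t\ge0}\big\|\chi_\kappa(\sqrt L)(\sqrt L+i\partial_t)(\Phi-\Phi_{\rm lin})\big\|_2\les\eps^2/\kappa .
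$$
\end{enumerate}
\end{theorem}

In (ii), if $g^0$ has rank $N$, then exactly the $N$ lowest levels are occupied in the end. The bound in (iii) should be compared with the bound $O(\eps)$ that holds without $\chi_\kappa$.

In the two principal examples (A3) can be removed for light bosons.

\begin{prop}\label{prop:fgr}
Let $V,V_b\in C_c^\infty$, and let the eigenvalues be simple with smallest gap $\omega_*$. Consider either the Dirac--Proca system, or the case $d=2$ with $E_j+E_k\ne0$ for $j\ne k$. Then the set of $\mu\in(0,\omega_*)$ for which (A3) fails has no accumulation point in $[0,\omega_*)$. In particular (A3) holds for all sufficiently small $\mu>0$.
\end{prop}

We stress the limits of these results. The number $\eps_0$ depends on $\mu$, and we prove nothing for $\mu=0$ or for large data. By Kramers' theorem, (A2) excludes purely electrostatic wells when $d=3$, as is also the case in \cite{Bou}.

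The linear input is square integrable local decay for $H$ and $L$. In the plane its inhomogeneous form fails for both free operators, because of their s-wave resonances. For $H$ it is restored by the estimate of Erdo\u gan, Green and Toprak \cite[Theorem~1.1]{EGT}: under (A1), with $\varpi=1+\log^+|x|$,
\begin{equation}\label{egt}
\big\|\varpi^{-2}e^{-itH}P_c\la H\ra^{-\frac72-}f\big\|_\infty\les\frac{\|\varpi^2f\|_1}{|t|\log^2|t|},\qquad|t|>2 .
\end{equation}
Here $P_c$ projects onto the continuous spectrum. The condition $V_b\not\equiv0$ secures the same improvement for $L$.

Two further difficulties remain. The nonlinearity is quadratic, which is too low a power for Strichartz estimates. We remove it with Shatah's normal form \cite{Sh} for the \emph{free} system. The errors caused by the potentials are then localized, and no distorted Fourier transform is needed. Also, the energy gives no a priori bound. We replace it by the partial sums $n_1+\dots+n_l$, which we show to be almost nondecreasing, while the spectrum of the matrix $(z_jz_k^*)$ is almost conserved.

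Selection of a bound state by radiation damping was established for the nonlinear Schr\"odinger equation by Soffer and Weinstein \cite{SW}, Tsai and Yau \cite{TY}, and Cuccagna and Maeda \cite{CM}. We take from these works the idea of splitting the radiation into a forced outgoing wave and a remainder. For the nonlinear Dirac equation with a local self-interaction, see Boussaid \cite{Bou}, Boussaid and Cuccagna \cite{BCu}, and Pelinovsky and Stefanov \cite{PS}. The closest counterpart of Theorem~\ref{th:main} is due to Cuccagna and Tarulli \cite{CT}, for one spinor in $\R^3$ with no boson field and under a golden rule hypothesis. Global attraction for a Dirac equation with a mean field interaction is proved in \cite{KK2}.

For coupled systems without a potential, small data results include \cite{Ts,BH,BB}. We know of no earlier asymptotic stability theorem for a nonzero stationary state of a system of the form \eqref{sys}. Quadratic Klein--Gordon equations with an internal mode and localized data are treated in \cite{LP,LPPSS}.

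Equation \eqref{ode} is a matrix form of the neoclassical rate equations of Crisp and Jaynes \cite{CJ}. Chen and Mezher \cite{ChM} derived a cascade of this kind for one orbital, as the weak coupling limit of a trapped Hartree equation coupled to a half-wave equation, and showed that the limiting dynamics condenses in the ground state. Theorem~\ref{th:select}(i) is an analogue of their derivation. In (ii) the limit $t\to\infty$ is taken first. The sorting property of \eqref{ode} resembles that of Brockett's flow \cite{Br}, and the states in Theorem~\ref{th:stab} are the passive ones in the sense of \cite{PW}.

Section~\ref{sec:lin} contains the linear estimates and the expansion of \eqref{sys} around the stationary states. Theorem~\ref{th:main} is proved in Section~\ref{sec:relax}, and Theorems~\ref{th:stab} and~\ref{th:select} in Section~\ref{sec:select}. The bounds for the normal form and the proof of Proposition~\ref{prop:fgr} are deferred to Section~\ref{sec:tech}.

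\section{Resolvent bounds and expansion around the stationary states}\label{sec:lin}

Let $\|f\|_{H^{r,\sigma}}=\|\la x\ra^\sigma f\|_{H^r}$ and $L^{2,\sigma}=H^{0,\sigma}$. We denote the inhomogeneous Littlewood--Paley pieces of $f$ by $f_\lambda=P_\lambda f$, $\lambda=1,2,4,\dots$, so that
$$
\|f\|_{H^{r,\sigma}}^2\approx\sum_\lambda\lambda^{2r}\|\la x\ra^\sigma f_\lambda\|_2^2 .
$$
Put $P_d=I-P_c$. Implicit constants never depend on the time interval.

\subsection{Linear estimates}

\begin{lemma}\label{lem:res}
For each $r\ge0$, uniformly for $\Im\zeta>0$ and for the boundary values,
\begin{gather*}
\|(H-\zeta)^{-1}P_c\|_{H^{r,3}\to H^{r,-3}}\les1,\\
\|\mR(\zeta)\|_{H^{r,3}\to H^{r+1,-3}}+|\zeta|\,\|\mR(\zeta)\|_{H^{r,3}\to H^{r,-3}}\les1 .
\end{gather*}
Moreover $\mR(\omega):L^{2,3}\to L^{2,-3}$ is $C^1$ for real $|\omega|>\mu$.
\end{lemma}

\begin{proof}
It suffices to take $r=0$. The general case follows by commuting with powers of $H$ or $L$, elliptic regularity and interpolation.

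For $|\Re\zeta|$ large, the first bound is \cite[Theorem~1.2, Corollary~1.3]{EGG}. As noted there, the high energy bound does not need $V$ to be real. If $d=3$, the bound holds near compact subsets of $\R\setminus[-m,m]$ by \cite{GM}, and near regular thresholds by \cite[Section~4]{EGG}, see also \cite{EGT3}.

If $d=2$, we integrate \eqref{egt} in time. The operator $\la H\ra^{\frac72+}(H-i)^{-4}$ is bounded on $L^{2,3}$, since $\|e^{itH}\|_{L^{2,3}\to L^{2,3}}\les\la t\ra^3$. It follows that $(H-\zeta)^{-1}P_c(H-i)^{-4}$ is uniformly bounded from $L^{2,3}$ to $L^{2,-3}$. For bounded $\zeta$ the claim now follows from
$$
(H-\zeta)^{-1}=\sum_{k=0}^3(\zeta-i)^k(H-i)^{-k-1}+(\zeta-i)^4(H-\zeta)^{-1}(H-i)^{-4}.
$$

The operator $-\Delta+V_b$ has no eigenvalues, and zero is a regular point. For $d=3$ this follows from $V_b\geq0$. For $d=2$, let $f$ be a bounded solution of $(-\Delta+V_b)f=0$. Then for real $\chi\in C_c^\infty$,
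$$
\int|\nabla(\chi f)|^2+V_b|\chi f|^2=\int|\nabla\chi|^2|f|^2 .
$$
Logarithmic cutoffs make the right side tend to zero. Hence $f$ is constant and $V_bf=0$, so $f=0$. The resolvent is therefore bounded near zero energy, by \cite{JK} if $d=3$ and by integrating the Schr\"odinger analogue \cite{EGw} of \eqref{egt} if $d=2$. The remaining assertions are the classical limiting absorption principle \cite{Ag,JK}.
\end{proof}

Let $\Lambda=(\mu^2-\Delta)^{1/2}$. We encode a real pair $(u,v)\in H^{s+\frac12}\times H^{s-\frac12}$ by $w=\Lambda^{\frac12}u+i\Lambda^{-\frac12}v\in H^s$. On pairs $U=(\eta,w)$, define the real linear operators
$$
\mA_0U=-i(D_m\eta,\Lambda w),\qquad\mA_1U=-i\big(V\eta,\Lambda^{-\frac12}V_b\Lambda^{-\frac12}\Re w\big),\qquad\mA=\mA_0+\mA_1 .
$$
Then $\partial_tU=\mA U$ is the linear part of \eqref{sys}, and $\mA_1$ maps $H^{s,-3}$ to $H^{s,3}$. Put $Y=W^{s-3,10}$, so that $H^{s-1}\subset Y$, and
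$$
(q,Y_*)=\big(\tfrac52,\ W^{s+\frac9{20},\frac{10}7}\big)\ \text{ if }d=2,\qquad(q,Y_*)=(2,H^s)\ \text{ if }d=3 .
$$
On an interval $[0,T]$ we use the norm
$$
\|U\|_\mX=\|U\|_{L^\infty H^s}+\|U\|_{L^2H^{s,-3}}+\|U\|_{L^qY}.
$$

\begin{prop}\label{prop:lin}
If $U=(\eta,w)$ solves $\partial_tU=\mA U+F+G$, then
$$
\|U\|_\mX\les\|U(0)\|_{H^s}+\|F\|_{L^2H^{s,3}}+\|G\|_{L^{q/2}Y_*}+\|P_d\eta\|_{L^2L^2}.
$$
If $T=\infty$ and the right side is finite, then $e^{-t\mA_0}U(t)$ converges in $H^s$ as $t\to\infty$.
\end{prop}

\begin{proof}
We use the scheme of Rodnianski and Schlag \cite{RS}. Let $\mathcal IF(t)=\int_0^te^{(t-t')\mA_0}F(t')\,dt'$. We first check that
\begin{equation}\label{free}
\begin{gathered}
\|e^{t\mA_0}f\|_\mX\les\|f\|_{H^s},\qquad\|\mathcal IG\|_\mX\les\|G\|_{L^{q/2}Y_*},\\
\|\mathcal IF\|_{L^\infty H^s\cap L^qY}\les\|F\|_{L^2H^{s,3}} .
\end{gathered}
\end{equation}
Plancherel's theorem in $t$ and the trace lemma for spheres give
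$$
\|e^{t\mA_0}f\|_{L^2L^{2,-3}}^2\les\int\frac{\la\xi\ra}{|\xi|}\min(|\xi|^{d-1},1)\,|\hat f(\xi)|^2\,d\xi\les\|f\|_2^2 ,
$$
and the same holds with $s$ derivatives. We also have the standard Klein--Gordon bound
$$
\|e^{t\mA_0}P_\lambda\|_{L^1\to L^\infty}\les\min\big(\lambda^d,\lambda^{1+\frac d2}|t|^{-\frac d2}\big).
$$

If $d=2$, this yields $\|e^{t\mA_0}f_\lambda\|_{L^pL^r}\les\lambda^{2/p}\|f_\lambda\|_2$ for $\frac1p+\frac1r=\frac12$, $p>2$. We use the pair $(\frac52,10)$ and the dual of the pair $(5,\frac{10}3)$. The dyadic sums converge because $\frac45<3$ and $\frac25<\frac9{20}$. Since $\frac54<2<\frac52$, the Christ--Kiselev lemma \cite{CK} gives \eqref{free}.

If $d=3$, then $\|e^{t\mA_0}P_\lambda\|_{L^{10/9}\to L^{10}}\les\lambda^{12/5}\la t\ra^{-6/5}$, which is integrable in $t$. Now \eqref{free} follows from a $TT^*$ argument, the inequalities of Young and Minkowski, and the embedding $L^{2,3}\subset L^{10/9}$.

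Next let $U_1=(\eta_1,w_1)$ solve $\partial_tU_1=\mA U_1+F$ with zero data. We claim that
\begin{equation}\label{ret}
\|(P_c\eta_1,w_1)\|_{L^2H^{s,-3}}\les\|F\|_{L^2H^{s,3}} .
\end{equation}
Take the Fourier--Laplace transform in time. For $P_c\eta_1$, the claim follows from Lemma~\ref{lem:res} and Plancherel's theorem. The equation for $w_1$ reads $\dot u=v+f_1$, $\dot v=-Lu+f_2$, with $f_1\in L^2H^{s+\frac12,3}$ and $f_2\in L^2H^{s-\frac12,3}$. Thus
$$
\hat u=\mR(\zeta)(\hat f_2-i\zeta\hat f_1),\qquad\hat v=-i\zeta\mR(\zeta)\hat f_2-L\mR(\zeta)\hat f_1,
$$
and Lemma~\ref{lem:res} applies again.

Finally write $U=U_0+U_1$ with $U_0=e^{t\mA_0}U(0)+\mathcal IG$. Then $U_1$ has zero data and source $F+\mA_1U_0$. Since $P_c$ is bounded on $H^{s,-3}$, \eqref{free} and \eqref{ret} bound $U$ in $L^2H^{s,-3}$. The other two norms and the convergence follow from \eqref{free} and the identity $U=U_0+\mathcal I(F+\mA_1U)$.
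\end{proof}

The next lemma identifies the response of the field to a slowly modulated source.

\begin{lemma}\label{lem:resp}
Let $|\omega|>\mu$, let $\rho$ be a Schwartz function, and let $a\in C^1[0,T]$. If $(\partial_t^2+L)y=e^{-i\omega t}a(t)\rho$ with zero data, then
$$
\big\|y-e^{-i\omega t}a(t)\mR(\omega)\rho\big\|_{L^2L^{2,-3}}\les\|\dot a\|_{L^2}+\|a\|_{L^\infty}.
$$
\end{lemma}

\begin{proof}
Extend $a$ continuously so that it is affine on $[-1,0]$ and $[T,T+1]$, and zero outside $[-1,T+1]$. Let $\tilde y$ be the retarded solution for the extended source. Its Fourier transform in time is $\hat a(\zeta-\omega)\mR(\zeta)\rho$. By Lemma~\ref{lem:res},
$$
\|(\mR(\zeta)-\mR(\omega))\rho\|_{L^{2,-3}}\les|\zeta-\omega|\qquad\text{for all }\zeta\in\R .
$$
Plancherel's theorem gives the bound for $\tilde y$. On $[0,T]$, the difference $\tilde y-y$ is a homogeneous solution with data of size $|a(0)|$, and Proposition~\ref{prop:lin} applies to it.
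\end{proof}

\subsection{Expansion around the stationary states}

Fix an integer $r\ge s+10$. The operator $L^{-1}$ and the resolvent of $H$ off its spectrum are bounded on the algebra $H^{r,r}$. By the Riesz formula, the simple eigenvalues of $H+\Phi\cdot M$ near the $E_j$, and their normalized eigenfunctions, depend smoothly on small real $\Phi\in H^{r,r}$. We fix the phases by requiring a positive inner product with $\psi_j$. The implicit function theorem then solves \eqref{stat}, with $\Phi_n$ and $\psi_j(n)$ smooth functions of $n$ valued in $H^{r,r}$. First order perturbation theory gives
\begin{equation}\label{shift}
E_j(n)=E_j-\sum_k\la\rho_{jj},\varsigma L^{-1}\rho_{kk}\ra n_k+O(|n|^2).
\end{equation}
Write $E(n)=\diag(E_j(n))$ and $\rho_{jk}(n)=\psi_j(n)^*M\psi_k(n)$.

If $\|\Psi\|_2$ is small, the map $n\mapsto(|\la\psi_j(n),\Psi\ra|^2)_j$ is a contraction near zero. Its fixed point $n$ depends smoothly on $\Psi\in L^2$. Define
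\begin{gather*}
z_j=\la\psi_j(n),\Psi\ra,\qquad\gamma_{jk}=z_jz_k^*,\qquad\eta=\Psi-\sum_j\psi_j(n)z_j,\\
u=\Phi-\Phi_n,\qquad w=\Lambda^{\frac12}u+i\Lambda^{-\frac12}\partial_t\Phi,\qquad U=(\eta,w).
\end{gather*}
Then $\gamma_{jj}=n_j$ and $\la\psi_j(n),\eta\ra=0$. Let $\go$ be the off-diagonal part of $\gamma$. The quantity
$$
b=\|U\|_{H^{s,-3}}+|\go|
$$
vanishes exactly on the stationary states. Let $Q$ be the symmetric real bilinear map with
$$
Q(U,U)=-i\big((u\cdot M)\eta,\ \varsigma\Lambda^{-\frac12}\tr(\eta^*M\eta)\big),\qquad u=\Lambda^{-\frac12}\Re w .
$$

\begin{lemma}\label{lem:eq}
Suppose that a solution satisfies $\|\Psi\|_2+\|U\|_{H^s}\le\eps\ll1$. Let $h$ be the Hermitian matrix $h_{jk}=\int u\cdot\rho_{jk}(n)\,dx$. Then
\begin{gather}
i\dot\gamma=[E(n)+h,\gamma]+O(\eps b^2),\qquad|\dot n|\les b^2,\label{geq}\\
\partial_tU=\mA U+Q(U,U)+F_0+F_1,\label{Ueq}
\end{gather}
where
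$$
F_0=(0,-i\Lambda^{-\frac12}\varsigma S),\qquad S=\sum_{j\ne k}\gamma_{jk}\rho_{kj},\qquad\|F_1\|_{H^{s,3}}\les\eps b .
$$
Furthermore $\|P_d\eta\|_2\les\eps^2b$.
\end{lemma}

\begin{proof}
Write $\dot\psi_j=\partial_t[\psi_j(n)]$. Differentiating $z_j$ and using \eqref{stat}, we find
$$
i\dot z_j=E_j(n)z_j+\sum_kh_{jk}z_k+\la\psi_j(n),(u\cdot M)\eta\ra+i\la\dot\psi_j,\Psi\ra .
$$
The last two terms are $O(b^2+\eps|\dot n|)$. This gives the equation for $\gamma$ with error $O(\eps b^2+\eps^2|\dot n|)$. Its diagonal is
\begin{equation}\label{ndot}
\dot n_j=2\Im\sum_{k\ne j}h_{jk}\gamma_{kj}+O(\eps b^2+\eps^2|\dot n|).
\end{equation}
Since $|h|\les b$, we obtain $|\dot n|\les b^2$, and \eqref{geq} follows. As $b\les\eps$, we also have $|i\dot z_j-E_j(n)z_j|\les\eps b$.

Now substitute the decomposition in \eqref{sys}. This gives \eqref{Ueq}, where the two components of $iF_1$ are
\begin{gather*}
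(\Phi_n\cdot M)\eta+\sum_j\Big[(u\cdot M)\psi_j(n)z_j-\psi_j(n)\big(i\dot z_j-E_j(n)z_j\big)-i\dot\psi_jz_j\Big],\\
-i\Lambda^{\frac12}\partial_t\Phi_n+\varsigma\Lambda^{-\frac12}\Big[\sum_{j\ne k}\gamma_{jk}\big(\rho_{kj}(n)-\rho_{kj}\big)+2\Re\sum_j\tr\big(\eta^*M\psi_j(n)z_j\big)\Big].
\end{gather*}
Every term has a factor in $H^{r,r}$ and is $O(\eps b)$ in $H^{s,3}$. Finally,
$$
\la\psi_j,\eta\ra=\la\psi_j-\psi_j(n),\eta\ra=O(\eps^2b).\qedhere
$$
\end{proof}

\section{Dispersive estimates and relaxation}\label{sec:relax}

Theorem~\ref{th:main} will follow from an a priori estimate. For a solution on $[0,T]$, put
$$
X=\|U\|_\mX+\|\go\|_{L^2}+\|\go\|_{L^\infty},\qquad\delta=\|U(0)\|_{H^s}+|\go(0)| .
$$
Note that $\|b\|_{L^2}\les X$. Define also
$$
\Sigma(n)=\sum_{l=1}^{K-1}(n_1+\dots+n_l).
$$

\begin{theorem}\label{th:apriori}
There are $c,C>0$ such that the following holds. If $\|\Psi(0)\|_2+X\le\eps$ and $\eps$ is sufficiently small, then
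\begin{gather}
cX^2\le C\delta^2+\Sigma(n(T))-\Sigma(n(0)),\label{key}\\
\int_0^T|\dot n|\,dt\le CX^2,\qquad|\gamma(T)^\downarrow-\gamma(0)^\downarrow|\le C\eps X^2 .\label{iso}
\end{gather}
\end{theorem}

The hypothesis of this theorem is in force in the next two subsections. We treat first the radiation and then the occupation numbers.

\subsection{Estimates for the radiation}

In Lemma~\ref{lem:nf} we construct a symmetric real bilinear map $B$ such that
\begin{equation}\label{hom}
B(\mA_0f,g)+B(f,\mA_0g)-\mA_0B(f,g)=Q(f,g)
\end{equation}
and
\begin{align}
\|B(f,g)\|_{H^{s,\sigma}}&\les\|f\|_{H^{s,\sigma}}\|g\|_{H^s},\qquad|\sigma|\le3,\label{B1}\\
\|B(f,f)\|_{H^s}&\les\|f\|_Y\|f\|_{H^s},\label{B2}\\
\|B(Q(f,f),f)\|_{Y_*}&\les\|f\|_Y^2\|f\|_{H^s}.\label{B3}
\end{align}

Let $u_0$ solve $(\partial_t^2+L)u_0=0$ with data $(u(0),\partial_t\Phi(0))$. Let $u_1$ solve $(\partial_t^2+L)u_1=-\varsigma S$ with zero data. Denote by $w_0$ and $w_1$ the encodings of $(u_0,\dot u_0)$ and $(u_1,\dot u_1)$.

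\begin{lemma}\label{lem:rad}
We have
$$
\|U\|_\mX\les\delta+\|\go\|_{L^2}+\eps X,\qquad\|w-w_0-w_1\|_\mX\les\eps X .
$$
\end{lemma}

\begin{proof}
Let $\tilde U=U-B(U,U)$. By \eqref{B1}, \eqref{B2} and $H^s\subset Y$,
\begin{equation}\label{close}
\|U-\tilde U\|_\mX\les X^2\le\eps X .
\end{equation}
By \eqref{Ueq} and \eqref{hom},
\begin{equation}\label{tUeq}
\partial_t\tilde U=\mA\tilde U+F_0+F_2+G,
\end{equation}
where $G=-2B(Q(U,U),U)$ and
$$
F_2=F_1+\mA_1B(U,U)-2B(\mA_1U+F_0+F_1,U).
$$
Using \eqref{B1} with $\sigma=-3$ for the second term and $\sigma=3$ for the third, we get $\|F_2\|_{H^{s,3}}\les\eps b$. By \eqref{B3}, $\|G\|_{L^{q/2}Y_*}\les X^3$. By Lemma~\ref{lem:eq} and \eqref{close}, the first component of $\tilde U$ satisfies $\|P_d\tilde\eta\|_{L^2L^2}\les\eps X$.

Proposition~\ref{prop:lin} now gives the first bound. The two components decouple under $\mA$, so the proposition also applies to $\tilde w-w_0-w_1$. This function has data $O(X^2)$, and its source is the second component of $F_2+G$. Together with \eqref{close}, this gives the second bound.
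\end{proof}

\subsection{The rate equation}

Set $a_{jk}=e^{it\omega_{jk}}\gamma_{jk}$ and $\tilde h_{jk}=e^{it\omega_{jk}}h_{jk}$. Then \eqref{geq} becomes
\begin{equation}\label{aeq}
i\dot a=[E(n)-E(0)+\tilde h,\,a]+O(\eps b^2).
\end{equation}
A commutator with a diagonal matrix involves only the off-diagonal part of $a$. Therefore $|\dot a|\les\eps^2b$. Integrating $\partial_t|a_{jk}|^2$ for $j\neq k$, we obtain
\begin{equation}\label{slow}
\|\dot a\|_{L^2}\les\eps^2X,\qquad\|\go\|_{L^\infty}\les|\go(0)|+\eps X .
\end{equation}
Apply Lemma~\ref{lem:resp} to each term of $S$. With Lemma~\ref{lem:rad} and \eqref{slow}, this yields
\begin{equation}\label{uexp}
u=-\varsigma\sum_{p\ne l}\gamma_{pl}\,\mR(\omega_{pl})\rho_{lp}+u_0+u_2,\qquad\|u_2\|_{L^2L^{2,-3}}\les|\go(0)|+\eps X .
\end{equation}
We insert this in the definition of $h$. With the convention $c_{jj}=0$,
\begin{equation}\label{hexp}
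\tilde h_{jk}=-c_{jk}a_{jk}+\sum_{\substack{p\ne l\\(p,l)\ne(j,k)}}C_{jkpl}\,e^{it(\omega_{jk}-\omega_{pl})}a_{pl}+O\big(\|u_0+u_2\|_{L^{2,-3}}+\eps^2b\big)
\end{equation}
for certain constants $C_{jkpl}$. By (A2), none of the frequencies in the sum vanishes.

\begin{lemma}\label{lem:rate}
For $1\le l\le K$ and $I=[t_1,t_2]\subset[0,T]$,
\begin{multline*}
\sum_{j\le l}\big(n_j(t_2)-n_j(t_1)\big)=\sum_{j\le l<k}\Gamma_{jk}\int_I|\gamma_{jk}|^2\,dt\\
+O\Big(X\big(\|u_0\|_{L^2(I;L^{2,-3})}+|\go(0)|+\eps X\big)\Big).
\end{multline*}
\end{lemma}

\begin{proof}
By \eqref{ndot}, $\dot n_j=2\Im\sum_{k\ne j}\tilde h_{jk}a_{kj}+O(\eps b^2)$. The first term of \eqref{hexp} contributes
$$
-2\sum_{k\ne j}\Im c_{jk}\,|\gamma_{jk}|^2=\sum_{k\ne j}\sgn(k-j)\,\Gamma_{jk}|\gamma_{jk}|^2 .
$$
When we sum over $j\le l$, the pairs with $k\le l$ cancel.

We integrate the oscillatory terms by parts. Their contribution is at most a constant times $\|\go\|_{L^\infty}^2+\|\go\|_{L^2}\|\dot a\|_{L^2}$, which is acceptable by \eqref{slow}. The remaining terms are bounded by the Cauchy--Schwarz inequality and \eqref{uexp}.
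\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:apriori}]
By Proposition~\ref{prop:lin}, $\|u_0\|_{L^2L^{2,-3}}\les\delta$. Sum Lemma~\ref{lem:rate} over $l<K$, with $I=[0,T]$. By (A3), there is $c_1>0$ such that
$$
c_1\|\go\|_{L^2}^2\le\Sigma(n(T))-\Sigma(n(0))+CX(\delta+\eps X).
$$
By Lemma~\ref{lem:rad} and \eqref{slow}, $X\les\delta+\|\go\|_{L^2}+\eps X$. For small $\eps$ these two inequalities give \eqref{key}.

The first bound in \eqref{iso} follows from $|\dot n|\les b^2$. For the second, conjugate $\gamma$ by the unitary propagator of the Hermitian matrix $E(n)+h$. By \eqref{geq}, the conjugated matrix varies by $O(\eps X^2)$. By Weyl's inequality, so do its ordered eigenvalues.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

The nonlinearity of \eqref{sys} is locally Lipschitz on $\mH$. Hence there is a unique local solution, which continues as long as its norm stays finite. Since $\|\Psi\|_2$ is conserved, the decomposition of Section~\ref{sec:lin} is valid throughout the lifespan.

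Let $\eps_1=\|\Xi(0)\|_\mH>0$. The quantity $X$ is continuous in $T$, and it is $O(\eps_1)$ at $T=0$. We have $\delta\les\eps_1$ and $|\Sigma(n)|\les\eps_1^2$. Thus, as long as $X$ stays below a fixed small number, \eqref{key} gives $X\le C_1\eps_1$. By continuity, if $\eps_0$ is small, the solution is global and $X\le C_1\eps_1$ with $T=\infty$. In particular $\|\Xi(t)\|_\mH\les\eps_1$.

By \eqref{iso}, $n(t)$ has a limit $n^+$. The off-diagonal entries of $a$ belong to $H^1(0,\infty)$, so $\gamma(t)\to\diag n^+$.

Proposition~\ref{prop:lin}, applied to \eqref{tUeq}, shows that $e^{-t\mA_0}\tilde U(t)$ converges in $H^s$. The function $U$ belongs to $L^qY$ and is Lipschitz with values in $H^{s-1}\subset Y$. Hence $\|U(t)\|_Y\to0$, and $B(U,U)\to0$ in $H^s$ by \eqref{B2}. So $U$ is asymptotic to a free solution, which we call $\Xi_+$ after undoing the encoding. We have shown that
$$
\Xi(t)-\Xi_+(t)=\Big(\sum_j\psi_j(n^+)z_j(t),\ \Phi_{n^+},\ 0\Big)+o(1).
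$$
Every limit point of $(z_j(t))_j$ satisfies $z_jz_k^*=n_j^+\delta_{jk}$. The theorem follows by compactness.\qed

\section{Stability and selection of the final state}\label{sec:select}

From now on the estimates of Section~\ref{sec:relax} are used with $T=\infty$, and with $\eps$ comparable to the size of the data.

\subsection{Proof of Theorem~\ref{th:stab}}

Denote the given occupation numbers by $n^0$. Suppose first that they are nonincreasing. The sum of any $l$ diagonal entries of a Hermitian matrix is at most the sum of its $l$ largest eigenvalues. By \eqref{iso}, therefore,
\begin{equation}\label{kyfan}
\sum_{j\le l}n_j^+\le\sum_{j\le l}\gamma(0)^\downarrow_j+C\eps X^2,\qquad1\le l\le K .
\end{equation}
Inserting this in \eqref{key}, we find
$$
X^2\les\delta^2+\Sigma\big(\gamma(0)^\downarrow\big)-\Sigma(n(0)).
$$
The right side is a continuous function of the data, and it vanishes on the compact set $\mM_{n^0}$. So $X\to0$ as the data approach $\mM_{n^0}$. By \eqref{iso}, $U(t)\to0$ and $\gamma(t)\to\diag n^0$ uniformly in $t\ge0$. This proves stability.

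Now suppose that $D:=n^0_k-n^0_j>0$ for some $j<k$. Take the coefficients $z_1,\dots,z_K$ of a point of $\mM_{n^0}$, and replace $(z_j,z_k)$ by
$$
(z_j\cos\theta+z_k\sin\theta,\ -z_j\sin\theta+z_k\cos\theta),\qquad0<\theta\ll1 .
$$
With these new coefficients, put $n_l(0)=|z_l|^2$ and
$$
\Xi(0)=\Big(\sum_l\psi_l(n(0))z_l,\ \Phi_{n(0)},\ 0\Big).
$$
These data tend to $\mM_{n^0}$ as $\theta\to0$. The matrix $\gamma(0)$ is unitarily equivalent to $\diag n^0$, and
$$
\delta\les D\sin\theta,\qquad\Sigma(n(0))=\Sigma(n^0)+(k-j)D\sin^2\theta .
$$
Since $D$ is small, \eqref{key} gives
$$
cX^2+\tfrac12D\sin^2\theta\le\Sigma(n^+)-\Sigma(n^0)\les|n^+-n^0| .
$$
In particular $n^+\ne n^0$. By \eqref{iso}, there is a rearrangement $n'$ of $n^0$ with
$$
|n^+-n'|\le C\eps X^2\le\tfrac12|n^+-n^0| .
$$
It follows that $n'\ne n^0$ and $|n^+-n^0|\ge\frac23|n'-n^0|$. There are finitely many rearrangements, so $|n^+-n^0|$ is bounded below independently of $\theta$. As $n$ is a Lipschitz function of $\Psi$, the solution leaves a fixed neighborhood of $\mM_{n^0}$.

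For the Dirac--Proca system, replace the time component of $\Phi(0)$ by $L^{-1}\tr(\Psi^*\Psi)$. This changes $U(0)$ by $O(|\go(0)|)$, so the argument is unaffected. The spatial part of $\Phi_n$ is divergence free, because the current of an eigenfunction is. Hence the Lorenz condition and its time derivative hold at $t=0$.\qed

\subsection{Proof of Theorem~\ref{th:select}}

Here constants may depend on $\Xi^0$. We have $X\les\eps$, $|a|\les\eps^2$ and $a(0)=\eps^2g^0+O(\eps^3)$. The data of $u_0$ equal $\eps$ times fixed data, up to $O(\eps^2)$. By Proposition~\ref{prop:lin} and \eqref{uexp}, there is thus a fixed $f\in L^2(0,\infty)$ such that
\begin{equation}\label{tail}
\|u_0(t)\|_{L^{2,-3}}+\|u_2(t)\|_{L^{2,-3}}\le\eps f(t)+f_\eps(t),\qquad\|f_\eps\|_{L^2}\les\eps^2 .
\end{equation}

(i) Fix $\tau_0$ and let $t\le\tau_0\eps^{-2}$. We insert \eqref{shift} and \eqref{hexp} in \eqref{aeq}, and claim that
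\begin{equation}\label{avg}
a(t)=a(0)-i\int_0^t[\mathfrak h(a),a]\,dt'+o(\eps^2)
\end{equation}
uniformly in this range. Indeed:
\begin{itemize}
\item The error in \eqref{aeq} contributes $O(\eps X^2)=O(\eps^3)$.
\item The error in \eqref{shift} and the term $\eps^2b$ in \eqref{hexp} contribute $O(\eps^4)$.
\item After an integration by parts, the oscillatory terms contribute $O(\eps^4+\eps^2t^{1/2}\|\dot a\|_{L^2})=O(\eps^4)$.
\item Since $\int_0^Rf=o(R^{1/2})$ as $R\to\infty$, the terms $u_0$ and $u_2$ contribute $o(\eps^2)$ by \eqref{tail}.
\end{itemize}
Rescaling \eqref{avg} and using Gronwall's inequality, we get $\eps^{-2}a(\tau/\eps^2)\to g(\tau)$. Finally $\la\psi_j,\Psi\ra=z_j+O(\eps^3)$, which gives (i).

(ii) The flow \eqref{ode} preserves the conjugacy class $\mathcal O$ of $g^0$, which is a compact manifold. As in Lemma~\ref{lem:rate},
\begin{equation}\label{mono}
\partial_\tau\sum_{j\le l}g_{jj}=\sum_{j\le l<k}\Gamma_{jk}|g_{jk}|^2 .
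\end{equation}
By (A3) and LaSalle's principle, every orbit converges to one of the finitely many diagonal matrices $\diag p$ in $\mathcal O$.

The tangent space at $\diag p$ has complex coordinates $g_{jk}$, where $j<k$ and $p_j\ne p_k$. The linearization of \eqref{ode} is diagonal in these coordinates. The eigenvalue belonging to $g_{jk}$ has real part
$$
\Re\big(ic_{jk}(p_k-p_j)\big)=\tfrac12\Gamma_{jk}(p_k-p_j)\ne0 .
$$
So every equilibrium is hyperbolic. The one with $p=(g^0)^\downarrow$ is a sink, and the stable manifolds of the others have positive codimension. The basin of the sink is therefore open and of full measure in $\mathcal O$.

Let $g^0$ be in this basin, and fix $\tau>0$. Apply Lemma~\ref{lem:rate} on $I=[\tau\eps^{-2},\infty)$. By \eqref{tail}, the error term is $o(\eps^2)$. With (i), we obtain
$$
\liminf_{\eps\to0}\ \eps^{-2}\sum_{j\le l}n_j^+\ge\sum_{j\le l}g_{jj}(\tau).
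$$
As $\tau\to\infty$, the right side tends to $\sum_{j\le l}(g^0)^\downarrow_j$. The opposite inequality for the upper limit is \eqref{kyfan}. Hence $\eps^{-2}n^+\to(g^0)^\downarrow$.

If $N=1$ and $g^0_{11}>0$, then $g^0$ has rank one, and \eqref{mono} with $l=1$ shows that it lies in the basin. So $n_1^+>0$ for small $\eps$. Since $\gamma$ has rank at most one, the other entries of $n^+$ vanish.

(iii) By Lemma~\ref{lem:rad} and the bound $\Phi_n=O(\eps^2)$, we may replace $\Phi-\Phi_{\rm lin}$ by $u_1$. We have
$$
(\sqrt L+i\partial_t)u_1(t)=-i\varsigma\, e^{-it\sqrt L}\sum_{j\ne k}\int_0^te^{it'(\sqrt L-\omega_{jk})}a_{jk}(t')\rho_{kj}\,dt' .
$$
Apply $\chi_\kappa(\sqrt L)$ and integrate by parts in $t'$. The operator $\chi_\kappa(\sqrt L)(\sqrt L-\omega_{jk})^{-1}$ has norm $O(\kappa^{-1})$. By Lemma~\ref{lem:res}, the spectral measure of $\sqrt L$ in the vector $\rho_{kj}$ has a bounded density. Plancherel's theorem therefore bounds the result by
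$$
C\kappa^{-1}\big(\|a\|_{L^\infty}+\|\dot a\|_{L^2}\big)\les\eps^2/\kappa .
$$
This completes the proof.\qed

\section{Bilinear bounds and positivity of the transition rates}\label{sec:tech}

\subsection{The normal form}

The nonresonance inequality and the null structure used below are known for the free Dirac--Klein--Gordon system, see \cite{BH}. We include their short proofs.

\begin{lemma}\label{lem:nf}
There is an absolute constant $s_0$ and a symmetric real bilinear map $B$ satisfying \eqref{hom}--\eqref{B3} for all $s\ge s_0$.
\end{lemma}

\begin{proof}
Write $\la\xi\ra_m=(m^2+|\xi|^2)^{1/2}$, and let
$$
\Pi_\pm(\xi)=\tfrac12\big(I\pm\la\xi\ra_m^{-1}(\alpha\cdot\xi+m\beta)\big).
$$
Split the inputs and the output of $Q$ into the pieces $\Pi_\pm\eta$, $w$ and their complex conjugates. On each piece $\mA_0$ is a scalar multiplier. Then $Q$ is a finite sum of bilinear multipliers with symbols $\mathfrak q(\xi_1,\xi_2)$. We solve \eqref{hom} by dividing each symbol by the corresponding $i\Omega$, where
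$$
\Omega=\pm p_0\pm p_1\pm p_2,\qquad p_i=\la\xi_i\ra_{m_i},\qquad\xi_0=\xi_1+\xi_2,
$$
and $(m_0,m_1,m_2)$ is a permutation of $(m,m,\mu)$.

\emph{Nonresonance.} We claim that
\begin{equation}\label{nonres}
|\Omega|\gtrsim1/\min(p_0,p_1,p_2).
\end{equation}
This is clear if the three signs agree. Otherwise, after relabeling, $\pm\Omega=p_1+p_2-p_0$ with $|\xi_0|\le|\xi_1|+|\xi_2|$. The quantity $P=p_1p_2-|\xi_1||\xi_2|$ satisfies $P\ge m_1m_2$ and $P\gtrsim p_1/p_2+p_2/p_1$. Since $0<\mu<2m$, we have $m_0<m_1+m_2$. Thus
$$
(p_1+p_2)^2-p_0^2\ge m_1^2+m_2^2-m_0^2+2P\gtrsim P,
$$
which gives $|\Omega|\gtrsim1/\min(p_1,p_2)$. If $p_0$ is the smallest of the three, then $|\Omega|\ge\max(p_1,p_2)$. This proves \eqref{nonres}.

\emph{Symbol bounds.} Put $\vartheta=\frac12$ if $d=2$, and $\vartheta=0$ if $d=3$. We return to the original labels, and let $\la\xi_i\ra\approx\lambda_i$ for $i=1,2$. By symmetry assume $\lambda_1\le\lambda_2$. We claim that, for all multi-indices $k$ and $l$,
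\begin{equation}\label{symb}
\big|\partial_{\xi_1}^k\partial_{\xi_2}^l(\mathfrak q/\Omega)\big|\les\lambda_1^{C_{k,l}}\,\lambda_2^{-\vartheta-|l|}.
\end{equation}
If $\lambda_2\les\lambda_1$, this follows from \eqref{nonres}, because $\mathfrak q$ and $\nabla\Omega$ are bounded with all their derivatives.

Let $\lambda_2\gg\lambda_1$. Then $\mathfrak q$ is a symbol of order zero in $\xi_2$. If $p_0$ and $p_2$ carry the same sign in $\Omega$, then $\Omega$ is elliptic of order one in $\xi_2$, and \eqref{symb} holds even with $\vartheta=1$. If they carry opposite signs, then
$$
|\partial_{\xi_1}^k\partial_{\xi_2}^l\Omega|\les\lambda_1\lambda_2^{-|l|}
$$
by the fundamental theorem of calculus. With \eqref{nonres}, this gives \eqref{symb} for $\vartheta=0$.

In this last case, for $d=2$, the extra gain comes from $\mathfrak q$. If the output or the high frequency input is the boson field, then $\mathfrak q$ contains the symbol of $\Lambda^{-1/2}$ at frequency $\lambda_2$. Otherwise $\mathfrak q$ contains
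$$
\Pi_\pm(\xi_0)\beta\Pi_\pm(\xi_2)=\big(\Pi_\pm(\xi_0)-\Pi_\pm(\xi_2)\big)\beta\Pi_\pm(\xi_2)\pm\frac m{\la\xi_2\ra_m}\Pi_\pm(\xi_2),
$$
with equal signs throughout. This is of order $-1$ in $\xi_2$, with constants $O(\lambda_1)$. So \eqref{symb} holds in all cases.

\emph{Dyadic bounds.} By \eqref{symb} and integration by parts, the kernel of the dyadically localized multiplier is bounded by
$$
C\lambda_1^{C_0}\lambda_2^{d-\vartheta}\la y_1\ra^{-d-4}\la\lambda_2y_2\ra^{-d-4},
$$
with an absolute exponent $C_0$. Now drop the ordering of $\lambda_1$ and $\lambda_2$. For $|\sigma|\le3$ and $\frac1r=\frac1{r_1}+\frac1{r_2}\le1$, the inequalities of Minkowski and H\"older give
\begin{equation}\label{dyad}
\|\la x\ra^\sigma B(f_{\lambda_1},g_{\lambda_2})\|_r\les\lambda_{\min}^{C_0}\lambda_{\max}^{-\vartheta}\,\|\la x\ra^\sigma f_{\lambda_1}\|_{r_1}\|g_{\lambda_2}\|_{r_2}.
\end{equation}
The output has frequency $O(\lambda_{\max})$. The same bound holds for $Q$ with $\vartheta=0$. We take $s_0=C_0+6$.

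To prove \eqref{B1} and \eqref{B2}, place the high frequency factor in $L^2$ and the low frequency factor in $L^\infty$. By Bernstein's inequality the sum over $\lambda_{\min}$ converges. The sum over $\lambda_{\max}\gtrsim\lambda$, where $\lambda$ is the output frequency, is handled by Schur's test for the kernel $(\lambda/\lambda_{\max})^s$.

In the same way, $g=Q(f,f)$ satisfies
\begin{gather*}
\|g\|_{H^s}\les\|f\|_Y\|f\|_{H^s},\qquad\|g_\lambda\|_{5/3}\les\lambda^{-s}\|f\|_Y\|f\|_{H^s},\\
\|g_\lambda\|_5\les\lambda^{3-s}\|f\|_Y^2 .
\end{gather*}
If $d=3$, the first and third of these bounds give \eqref{B3}, by the argument used for \eqref{B2}. If $d=2$, apply \eqref{dyad} to $B(g_{\lambda_1},f_{\lambda_2})$. Use the exponents $(\frac53,10)$ when $\lambda_1\ge\lambda_2$, and $(5,2)$ otherwise. This gives
$$
\|P_\lambda B(g,f)\|_{10/7}\les\lambda^{-s-\frac12}\|f\|_Y^2\|f\|_{H^s}.
$$
Since $\frac9{20}<\frac12$, summation in $\lambda$ yields \eqref{B3}.
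\end{proof}

\subsection{Proof of Proposition~\ref{prop:fgr}}

We first describe the eigenfunctions at infinity. Put $\kappa_j=(m^2-E_j^2)^{1/2}$. Then
$$
\psi_j=-(D_m+E_j)(-\Delta+\kappa_j^2)^{-1}V\psi_j ,
$$
and $V\psi_j$ has compact support. The asymptotics of the kernel give, for $\theta\in S^{d-1}$ and $r\to\infty$,
\begin{equation}\label{far}
\psi_j(r\theta)=r^{\frac{1-d}2}e^{-\kappa_jr}\big[(I+i\nu_j\,\alpha\cdot\theta)f_j(\theta)+O(r^{-1})\big],\qquad\nu_j=\sqrt{\frac{m-E_j}{m+E_j}} .
\end{equation}
Here $f_j$ is real analytic and $\beta f_j=f_j$. We identify $f_j$ with its upper part, which is a scalar if $d=2$ and lies in $\C^2$ if $d=3$.

If $f_j\equiv0$, an expansion in spherical harmonics shows that $\psi_j$ vanishes outside a ball. Since $|\Delta\psi_j|\les|\psi_j|+|\nabla\psi_j|$, unique continuation would give $\psi_j=0$. So $f_j\not\equiv0$. Fix $j>k$. By analyticity we may choose $\theta$ at which both $f_j$ and $f_k$ are nonzero.

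\emph{The case $d=2$.} By \eqref{far}, the leading coefficient of $\rho_{kj}$ in the direction $\theta$ is $(1-\nu_j\nu_k)\overline{f_k}f_j$. We have $\nu_j\nu_k=1$ only if $E_j+E_k=0$. Hence $\rho_{kj}\not\equiv0$.

Now $\Gamma_{jk}/2\pi$ is the spectral density of $-\Delta+V_b$ in the vector $\rho_{kj}$, evaluated at $\omega_{jk}^2-\mu^2$. This density is real analytic on $(0,\infty)$, because $V_b$ has compact support and $\rho_{kj}$ decays exponentially. It is nonnegative and its integral is $\|\rho_{kj}\|_2^2>0$. Its zeros are therefore isolated in $(0,\infty)$, which gives the claim.

\emph{The Dirac--Proca system.} Put $\varrho=\psi_k^*\psi_j$, $J=\psi_k^*\alpha\psi_j$ and $\omega=\omega_{jk}$. Then $\Gamma_{jk}$ is a positive multiple of the integral of $|\hat J|^2-|\hat\varrho|^2$ over the sphere $|\xi|^2=\omega^2-\mu^2$. The eigenvalue equations give $-i\operatorname{div}J=\omega\varrho$. So on this sphere
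$$
|\hat J|^2-|\hat\varrho|^2\ge\Big(1-\frac{|\xi|^2}{\omega^2}\Big)|\hat J|^2=\frac{\mu^2}{\omega^2}|\hat J|^2 .
$$
Since $J$ decays exponentially, the spherical mean of $|\hat J|^2$ is a real analytic function of the radius. It remains to show that $J\not\equiv0$.

Let $\vec\sigma$ be the vector of Pauli matrices, and put $e=f_k^*\vec\sigma f_j\in\C^3$. By \eqref{far}, the leading coefficient of $J$ in the direction $\theta$ is
$$
i(\nu_j-\nu_k)(f_k^*f_j)\,\theta-(\nu_j+\nu_k)\,\theta\times e .
$$
Suppose that it vanishes. Since $\nu_j\ne\nu_k$, we get $f_k^*f_j=0$ and $e=c\,\theta$ for some $c\in\C$. The Fierz identity $\sum_ie_i^2=(f_k^*f_j)^2$ then forces $c=0$. The identity and the Pauli matrices span all $2\times2$ matrices, so $f_k^*Af_j=0$ for every $A$. This is impossible, because $f_j$ and $f_k$ are nonzero.\qed

\end{document}
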